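\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Theta series and rank $2$ hyperbolic Kac-Moody algebras]
{Theta series and automorphic correction of rank $2$ hyperbolic Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Lee proved that the hyperbolic Kac-Moody algebras $\mathcal H(3)$, $\mathcal H(11)$, $\mathcal H(66)$ have automorphic corrections given by Borcherds products for $\mathbb Q(\sqrt p)$, $p=5,13,17$. We give a simpler proof by writing the three denominator functions as theta series of the root lattices $E_8$, $A_2$, $A_1$. Anti-invariance under the Weyl group and integrality are read off from the series, and modularity follows from Poisson summation. The series equals the Borcherds product because it vanishes on the diagonal. The proof needs no integrality hypothesis and no machine computation, and it gives the imaginary simple roots explicitly.
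\end{abstract}

\maketitle

\section*{Introduction}

For $a\ge 3$, let $\mathcal H(a)$ be the Kac-Moody algebra with Cartan matrix $\left(\begin{smallmatrix}2&-a\\-a&2\end{smallmatrix}\right)$. Building on Borcherds' work \cite{Bor-92}, Gritsenko and Nikulin \cite{GN-02} developed a method of adjoining imaginary simple roots to a hyperbolic Kac-Moody algebra so that its denominator function becomes an automorphic form. The outcome is called an automorphic correction.

Kim and Lee \cite{KL} found such corrections for $a=3,11,66$. Their denominator function $\Phi_1$ is a rescaling of the Borcherds lift $\Psi_1$ of a weakly holomorphic modular form $f_1$ of level $p=5,13,17$, respectively. Their proof works with the infinite product. It computes the Weyl vector, matches some of the factors with the real roots, and rearranges the product under each simple reflection. It also requires the exponents, which come from the coefficients of $f_1$, to be integers. This was proved in \cite{KL} for $p=5,13$ and assumed for $p=17$. Kim, Lee and Zhang \cite[Section 3]{KLZ} removed the assumption by Sturm's theorem and a computer check of $96$ coefficients, and they treated $a=4,5,6$ along the same lines. We know of no other proof.

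In this paper we start from the sum side of the denominator identity, where all these steps disappear. Let $\cO$ be the ring of integers of $\mathbb Q(\sqrt p)$, and let $(R,Q)$ be the root lattice $E_8$, $A_2$ or $A_1$ for $p=5,13$ or $17$. Up to a constant factor, the denominator function is a rescaling of
\[
\sum_{x\in R\otimes\cO}\varphi(x\cdot\bar x)\,e\bigl(\rho\, Q(x)z_1+\bar\rho\, Q(\bar x)z_2\bigr),
\]
where $\rho$ is the Weyl vector of $\mathcal H(a)$ and $\varphi$ is an elementary odd function. The simple reflections act by $x\mapsto\eps^{\pm1}\bar x$, where $\eps$ is the fundamental unit. They change the sign of the series because $\eps$ has norm $-1$.

Section 1 recalls the definitions, and Section 2 studies the series. In Section 3.1, we deduce that it gives an automorphic correction (Theorem \ref{thm-theta}). Neither Borcherds products nor weakly holomorphic forms are used up to that point. In Section 3.2, we identify the series with $\Psi_1$ and obtain the theorem of Kim and Lee (Theorem \ref{main}). Borcherds' theorem enters only there, since it defines $\Psi_1$. We use the weight, the divisor and the normalization of $\Psi_1$, and nothing about its exponents or the value of its Weyl vector.

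Theta functions have long been used for these fields. Gundlach \cite{Gu} constructed a form of weight $5$ for $\mathbb Q(\sqrt5)$ as a product of ten theta constants. Bruinier and Bundschuh \cite{BB} identified it with a multiple of $\Psi_1$ by comparing divisors, and we borrow their argument. Hermann \cite{He} used theta constants for $\mathbb Q(\sqrt{17})$ (see also \cite{M}), and we do not claim the series of weight $1/2$ as new. Our choice of series was suggested by the paramodular forms $\Delta_5,\Delta_1,\Delta_{1/2}$ of \cite{GN-98}, although we do not use them. Collecting an anti-invariant series over the Weyl chamber, as in Section 3.1, is a standard step and is also the last step in \cite{KL}.

\section{Hyperbolic Kac-Moody Algebras and Automorphic Correction}

In this section we describe the setting, which is that of \cite{KL}.

\subsection{Root data}
Let $p\in\{5,13,17\}$ and $F=\mathbb Q(\sqrt p)\subset\mathbb R$, with ring of integers $\cO$, conjugation $\nu\mapsto\bar\nu$, norm $N$ and trace $\tr$. The ring $\cO$ is Euclidean. Its fundamental unit
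\[
\eps=\tfrac{1+\sqrt5}2,\quad \tfrac{3+\sqrt{13}}2,\quad 4+\sqrt{17}
\]
has norm $-1$ and trace $t=1,3,8$, respectively. We put $a=t^2+2=3,11,66$.

Let $M=\cO/\sqrt p$ be the inverse different. With the form $(\mu,\nu)=-p\tr(\mu\bar\nu)$, it is an even lattice of signature $(1,1)$. Put
\[
\alpha_1=\frac{\eps^2}{\sqrt p},\qquad \alpha_2=-\frac1{\sqrt p},\qquad \rho=\frac{\eps}{t\sqrt p}.
\]
Then $\rho$ is totally positive, $\bar\rho=\eps^{-2}\rho$ and $t\rho\,\cO=M$. For $\nu\in F$ we have
\begin{equation}\label{pairing}
(\nu,\alpha_1)=\sqrt p\,(\eps^{-2}\nu-\eps^2\bar\nu),\qquad (\nu,\alpha_2)=\sqrt p\,(\bar\nu-\nu).
\end{equation}
Hence the Gram matrix of $\alpha_1,\alpha_2$ is the Cartan matrix of $\mathcal H(a)$, and $(\rho,\alpha_i)=-1$. The Weyl group $W$ is generated by the reflections $r_1\nu=\eps^4\bar\nu$ and $r_2\nu=\bar\nu$.

We embed $F$ in $\mathbb R^2$ by $\nu\mapsto(\nu,\bar\nu)$. The group $W$ acts on the cone $\mathbb R_{>0}^2$ with fundamental chamber
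\[
\mathcal M=\{(y_1,y_2)\in\mathbb R_{>0}^2:\ y_2\le y_1\le\eps^4y_2\}.
\]
The complexified cone is $\mathbb H^2$, where $\mathbb H$ is the upper half plane, and $(\nu,z)=-p(\nu z_2+\bar\nu z_1)$ for $z=(z_1,z_2)\in\mathbb H^2$. We write $e(x)=e^{2\pi ix}$.

\subsection{Automorphic correction}
Let $\Gamma\subset SL_2(\cO)$ have finite index. By a \emph{Hilbert modular form} of weight $k\in\frac12\Z$ for $\Gamma$ we mean a holomorphic function $f$ on $\mathbb H^2$ such that
\[
f(\gamma z)=v(\gamma)\bigl((\gamma_{21}z_1+\gamma_{22})(\bar\gamma_{21}z_2+\bar\gamma_{22})\bigr)^kf(z)\qquad(\gamma\in\Gamma)
\]
for a multiplier system $v$ of finite order. Since $\mathbb H^2$ is connected, it is equivalent to ask that some power $f^n$ have weight $nk\in\Z$ and trivial multiplier.

The lattice $L=\left(\begin{smallmatrix}0&-p\\-p&0\end{smallmatrix}\right)\oplus M$ is the lattice of matrices
\begin{equation}\label{matrices}
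X=\begin{pmatrix}u&\lambda\\ \bar\lambda&v\end{pmatrix},\qquad u,v\in\Z,\quad\lambda\in M,
\end{equation}
with quadratic form $p\det X$. The action $X\mapsto\gamma X\bar\gamma^{T}$ maps $\Gamma$ onto a subgroup of finite index in $O_L^+$, and it turns Hilbert modular forms into automorphic forms for that subgroup \cite[Section 2]{Br}.

Such a form $\Phi$ is an \emph{automorphic correction} of $\mathcal H(a)$ if
\begin{equation}\label{correction}
\Phi(z)=\sum_{w\in W}\det(w)\Bigl(e(-(w\rho,z))-\sum_{\nu\in M\cap\mathcal M}m(\nu)\,e(-(w(\rho+\nu),z))\Bigr)
\end{equation}
with all $m(\nu)\in\Z$. By the construction of Gritsenko and Nikulin \cite{GN-02}, $\Phi$ is then the denominator function of a generalized Kac-Moody superalgebra $\widetilde{\mathcal H}\supset\mathcal H(a)$. The real simple roots of $\widetilde{\mathcal H}$ are $\alpha_1,\alpha_2$. Each $\nu\in M\cap\mathcal M$ occurs $|m(\nu)|$ times as an imaginary simple root, which is even if $m(\nu)>0$ and odd if $m(\nu)<0$.

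\section{Hilbert Modular Forms as Theta Series}

In this section we define the theta series and prove the properties we need.

\subsection{Definition}
We attach to $p$ a root lattice $R$ with $\kappa$ roots, an odd function $\varphi$ with $\varphi(2)=1$, and a weight $k$:
\[
\begin{array}{c|c|c|c|c|c}
p&t&R&\kappa&\varphi(n)&k\\ \hline
5&1&E_8&240&n/2&5\\
13&3&A_2&6&\chi_{-3}(-n)&1\\
17&8&A_1&2&\chi_{-4}(n/2)&1/2
\end{array}
\]
Here $\chi_{-c}$ is the nontrivial Dirichlet character modulo $c=3,4$. Let $\Lambda=R\otimes\cO$. Extend the inner product of $R$ to an $\cO$-bilinear form $x\cdot y$ on $\Lambda$, and put $Q(x)=\frac12\,x\cdot x\in\cO$. Conjugation acts on $\Lambda$ through $\cO$. The number $x\cdot\bar x$ lies in $\Z$, and it is even when $R=A_1$. We put $P(x)=\varphi(x\cdot\bar x)$ and define
\[
\theta(z)=\frac1\kappa\sum_{x\in\Lambda}P(x)\,e\bigl(\rho\, Q(x)z_1+\bar\rho\, Q(\bar x)z_2\bigr)=\sum_{\mu\in F}b(\mu)\,e(\mu z_1+\bar\mu z_2).
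\]
The series converges normally on $\mathbb H^2$, because $\rho\,Q$ is totally positive definite.

For $p=13,17$ we also use coordinates with respect to simple roots:
\[
\begin{array}{llll}
p=13:& Q(x)=x_1^2-x_1x_2+x_2^2,& \ell(x):=x_1+x_2,& c:=3;\\[2pt]
p=17:& Q(x)=x^2,& \ell(x):=x,& c:=4.
\end{array}
\]
In both cases
\begin{equation}\label{ell}
Q(x)\equiv\ell(x)^2,\quad x\cdot y\equiv2\ell(x)\ell(y)\pmod t,\qquad P(x)=\chi_{-c}(N\ell(x)).
\end{equation}
The prime $3$ splits in $\mathbb Q(\sqrt{13})$, and $2$ splits in $\mathbb Q(\sqrt{17})$. Thus $\cO/t\cong(\Z/t)^2$ and $\cO/c\cong(\Z/c)^2$, and the norm becomes the product of the two coordinates.

\subsection{Fourier coefficients}

\begin{Lem}\label{lem-coeff}
The coefficients of $\theta$ have the following properties.
\begin{enumerate}
\item If $b(\mu)\ne0$, then $\mu$ is totally positive and $\mu\in\rho+M$.
\item $b(w\mu)=\det(w)\,b(\mu)$ for $w\in W$. In particular, $\theta(z_2,z_1)=-\theta(z_1,z_2)$.
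\item $b(\rho)=1$.
\item $b(\mu)\in\Z$ for all $\mu$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Suppose $P(x)\ne0$. Then $x\ne0$, so $\rho\,Q(x)$ is totally positive. Since $t\rho\,\cO=M$, it remains to see that $Q(x)\equiv1\pmod t$. This is vacuous for $t=1$. For $t=3,8$ it follows from \eqref{ell}, because $\ell(x)$ is a unit modulo $t$ and every unit of $(\Z/t)^2$ has square $1$.

(2) We have $r_1(\rho\, Q(x))=\rho\, Q(\eps\bar x)$ and $r_2(\rho\, Q(x))=\rho\, Q(\eps^{-1}\bar x)$. The bijections $x\mapsto\eps^{\pm1}\bar x$ of $\Lambda$ multiply $x\cdot\bar x$ by $N(\eps)=-1$, and $\varphi$ is odd.

(3) Suppose $Q(x)=1$. The vectors $u=x+\bar x$ and $v=(x-\bar x)/\sqrt p$ lie in $R$, and $Q(u)+pQ(v)=2\tr Q(x)=4$. As $p\ge5$, we get $v=0$. So $x$ is one of the $\kappa$ roots of $R$, and $P(x)=\varphi(2)=1$.

(4) Isometries of $R$ preserve $Q$ and $P$, so it suffices to find a group of isometries for which the sum of $P$ over each orbit in $\Lambda\setminus\{0\}$ lies in $\kappa\Z$. We regard $\Lambda$ as a subset of $R\otimes\mathbb R$. For $A_2$ and $A_1$ we take the group of rotations of order $6$ and the group $\{\pm1\}$. These have order $\kappa$ and act freely, and $P$ takes integer values.

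For $E_8$ we take the Weyl group. Since $P(x)\in\frac12\Z$, only orbits whose size is not divisible by $480$ need attention. The stabilizer of $x\neq0$ is conjugate to a proper standard parabolic subgroup \cite[\S1.12]{Hu}. The maximal ones have index
\[
240\ (E_7),\quad 2160\ (D_7),\quad 6720,\quad 17280,\quad 60480,\quad 69120,\quad 241920,\quad 483840.
\]
The last six are multiples of $480$, and so is the index $30240$ of $E_7\cap D_7=D_6$. This leaves the stabilizers of type $E_7$ and $D_7$, for which the orbit size is a multiple of $240$. The fixed space of such a stabilizer is a rational line. Hence $x=\xi u$ with $u\in R$ primitive and $\xi\in\cO$, and $P(x)=N(\xi)Q(u)$ is an integer.
\end{proof}

\subsection{Modularity}

\begin{Prop}\label{prop-mod}
The series $\theta$ is a Hilbert modular form of weight $k$ for $SL_2(\cO)$.
\end{Prop}

\begin{proof}
Put $z^*=(-1/z_1,-1/z_2)$ and $J=(z_1/i)^{1/2}(z_2/i)^{1/2}$. We first show that
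\begin{equation}\label{inversion}
\theta(z)=C\,J^{-2k}\,\theta(z^*)\qquad\text{for some constant }C.
\end{equation}
Give $(R\otimes\mathbb R)^2$ the inner product $\langle u,v\rangle=\rho\,u_1\cdot v_1+\bar\rho\,u_2\cdot v_2$, and embed $\Lambda$ as a lattice by $x\mapsto(x,\bar x)$. Then $\langle x,y\rangle=\tr(\rho\,x\cdot y)$ on $\Lambda$. Since $t\rho$ generates the inverse different, the dual lattice is $\Lambda^*=tR^*\otimes\cO$, where $R^*$ is the dual of $R$. Let
\[
g_z(u)=e\bigl(\rho\, Q(u_1)z_1+\bar\rho\, Q(u_2)z_2\bigr),\qquad n=\operatorname{rank}R.
\]
In one variable, the Fourier transform of $s^je^{\pi i\tau s^2}$ is $(\tau/i)^{-1/2}(s/\tau)^je^{-\pi is^2/\tau}$ for $j=0,1$. Hence the transforms of $g_z$ and $(u_1\cdot u_2)g_z$ are $J^{-n}g_{z^*}$ and $-J^{-n-2}(u_1\cdot u_2)g_{z^*}$.

If $p=5$, then $\Lambda^*=\Lambda$ and $2k=n+2$, so \eqref{inversion} is the Poisson summation formula for $(u_1\cdot u_2)g_z$.

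If $p=13,17$, then $2k=n$, and $\Lambda^*$ is the kernel of the surjection $\ell:\Lambda\to\cO/c$. By \eqref{ell}, $P$ is constant on the cosets of $\Lambda^*$. Poisson summation on each coset shows that $\theta(z)$ is a constant multiple of
\[
J^{-n}\sum_{y\in\Lambda}G(y)\,g_{z^*}(y),\qquad G(y)=\sum_{\xi\in\cO/c}\chi_{-c}(N\xi)\,e\bigl(\tr(2\rho\,\xi\,\ell(y))\bigr).
\]
Under $\cO/c\cong(\Z/c)^2$, the sum $G(y)$ factors into two Gauss sums for the real primitive character $\chi_{-c}$. Therefore $G(y)$ is a constant multiple of $\chi_{-c}(N\ell(y))=P(y)$, and \eqref{inversion} follows.

Replacing $z$ by $z^*$ inverts $J$, and $\theta\neq0$, so $C^2=1$. By Lemma \ref{lem-coeff}(1), translation by $\beta\in\cO$ multiplies $\theta$ by the $t$-th root of unity $e(\tr(\rho\beta))$. Thus $\theta^{24}$ transforms with weight $24k$ and trivial multiplier under $z\mapsto z^*$ and all translations. The corresponding matrices generate $SL_2(\cO)$, because $\cO$ is Euclidean.
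\end{proof}

\section{Automorphic Correction of $\mathcal H(a)$}

In this section we show that $\theta$ gives an automorphic correction, and then that this correction is the one in \cite{KL}.

\subsection{The theta series as a denominator function}
Let $\Gamma_0(p)$ be the group of all $\gamma\in SL_2(\cO)$ with $\gamma_{21}\in p\cO$.

\begin{Thm}\label{thm-theta}
The function $\Phi(z)=\theta(pz_2,pz_1)$ is a Hilbert modular form of weight $k$ for $\Gamma_0(p)$. It is an automorphic correction of $\mathcal H(a)$, with $m(\nu)=-b(\rho+\nu)$.
\end{Thm}

\begin{proof}
By Lemma \ref{lem-coeff}(2), $\Phi(z)=-\theta(pz)$. Conjugation by $\operatorname{diag}(p,1)$ carries $\Gamma_0(p)$ into $SL_2(\cO)$, so the first assertion follows from Proposition \ref{prop-mod}.

We have $\Phi(z)=\sum_\mu b(\mu)\,e(-(\mu,z))$. By Lemma \ref{lem-coeff}(1) and (2), any $\mu$ with $b(\mu)\ne0$ lies in the cone and is fixed by no reflection. It can therefore be written uniquely as $w(\rho+\nu)$, with $w\in W$, $\nu\in M$ and $\rho+\nu$ in the interior of $\mathcal M$. The last condition means that $(\nu,\alpha_i)<1$ for $i=1,2$, or equivalently that $(\nu,\alpha_i)\le0$. By \eqref{pairing}, this says $\bar\nu\le\nu\le\eps^4\bar\nu$, which holds exactly when $\nu=0$ or $\nu\in\mathcal M$. Now Lemma \ref{lem-coeff}(2)--(4) gives \eqref{correction}, with $m(\nu)=-b(\rho+\nu)\in\Z$.
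\end{proof}

\subsection{Comparison with the Borcherds product}
Let $f_1=q^{-1}+\sum_{n\ge0}a_1(n)q^n$ be the unique weakly holomorphic modular form of weight $0$, level $p$ and character $\chi_p=(\frac\cdot p)$ with $a_1(n)=0$ whenever $\chi_p(n)=-1$. Its constant term is $-2/L(-1,\chi_p)=5,1,\frac12$ \cite[Theorem 6]{BB}, which is our $k$. Let $T(1)\subset\mathbb H^2$ be the union of the curves
\begin{equation}\label{curve}
uz_1z_2+\lambda z_1+\bar\lambda z_2+v=0
\end{equation}
attached to the matrices $X$ in \eqref{matrices} with $\det X=1/p$. Write $y_j=\operatorname{Im}z_j$, and let $\mathcal W\subset\mathbb H^2$ be the region $y_1<y_2<\eps^4y_1$, which contains $(i,2i)$. The following theorem defines $\Psi_1$.

\begin{Thm}[{\cite{Bor-98}, \cite[Theorem 9]{BB}}]\label{thm-B}
There is a Hilbert modular form $\Psi_1$ of weight $k$ for $SL_2(\cO)$ whose divisor is $T(1)$, with all multiplicities equal to $1$. For $z\in\mathcal W$ with $y_1y_2$ large, it is given by the normally convergent product
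\begin{equation}\label{product}
\Psi_1(z)=e(\rho_{\mathcal W}z_1+\bar\rho_{\mathcal W}z_2)\prod_{\nu}\bigl(1-e(\nu z_1+\bar\nu z_2)\bigr)^{s(p\nu\bar\nu)a_1(p\nu\bar\nu)}.
\end{equation}
Here $\rho_{\mathcal W}\in F$, the product is over the $\nu\in M$ with $\nu y_1+\bar\nu y_2>0$ on $\mathcal W$, and $s(n)$ is $2$ if $p\mid n$ and $1$ otherwise.
\end{Thm}

As in \cite{KL}, we put $\Phi_1(z)=\Psi_1(pz_2,pz_1)$. The next fact is classical, and we include a proof for completeness.

\begin{Lem}\label{lem-diag}
Every curve in $T(1)$ is an $SL_2(\cO)$-translate of the diagonal $z_1=z_2$.
\end{Lem}

\begin{proof}
Substituting $\gamma z$ for $z$ in \eqref{curve} replaces $X$ by $\gamma^TX\bar\gamma$. If $u\ne0$, the equation reads $(uz_1+\bar\lambda)(uz_2+\lambda)=-1/p$. It then has the solution $(\xi,\bar\xi)$, where $\xi\in F$ is defined by $u\xi+\bar\lambda=1/\sqrt p$. As $\cO$ is a principal ideal domain, we can choose $\gamma$ with $\gamma\infty=\xi$, and this reduces us to $u=0$. Now $N(\lambda)=-1/p$, so $\lambda=\pm\eps^{2j}/\sqrt p$, and a diagonal matrix reduces us to $j=0$. The curve becomes $z_1-z_2=\mp v\sqrt p$, which is the translate of the diagonal by a multiple of $\frac{1+\sqrt p}2$.
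\end{proof}

We can now prove the main theorem of \cite{KL}, with no hypothesis on $f_1$.

\begin{Thm}\label{main}
For $p=5,13,17$ we have $\Psi_1=\theta$. Consequently, the Hilbert modular form $\Phi_1$ is an automorphic correction of $\mathcal H(3)$, $\mathcal H(11)$, $\mathcal H(66)$, respectively, and it is the denominator function of a generalized Kac-Moody superalgebra $\widetilde{\mathcal H}$ containing that algebra.
\end{Thm}

\begin{proof}
The form $\theta$ is antisymmetric, so it vanishes on the diagonal. By Proposition \ref{prop-mod} and Lemma \ref{lem-diag}, it vanishes on all of $T(1)$. Thus $\theta/\Psi_1$ is holomorphic, and some power of it is invariant under $SL_2(\cO)$. An invariant holomorphic function on $\mathbb H^2$ is constant, by the G\"otzky-Koecher principle \cite[\S1.3]{Br}. Hence $\theta=C\Psi_1$ for a constant $C$.

Let $y\to\infty$ along the ray $z=(iy/\rho,\,iy/\bar\rho)$, which lies in $\mathcal W$ since $\rho/\bar\rho=\eps^2$. On this ray the exponential attached to $x$ in $\theta$ equals $\exp(-2\pi y\tr Q(x))$. For $x\neq0$ we have $\tr Q(x)\ge2\sqrt{N(Q(x))}\ge2$, with $\tr Q(x)=2$ only if $Q(x)=1$. So $\theta(z)\sim e^{-4\pi y}$ by Lemma \ref{lem-coeff}(3). On the other hand, \eqref{product} gives $\Psi_1(z)\sim e^{-\sigma y}$ for some real $\sigma$. Therefore $C=1$. It follows that $\Phi_1=\Phi$, and Theorem \ref{thm-theta} completes the proof.
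\end{proof}

\begin{Rmk}
The proof determines the imaginary simple roots of $\widetilde{\mathcal H}$. For example, let $p=17$ and $\nu\in M\cap\mathcal M$. Then $m(\nu)=-\chi_{-4}(N\xi)$ if $1+\nu/\rho=\xi^2$ with $\xi\in\cO$, and $m(\nu)=0$ if there is no such $\xi$. So each imaginary simple root in the correction of $\mathcal H(66)$ occurs exactly once.
\end{Rmk}

\begin{Rmk}
As a check, counting the vectors with $Q(x)=1+t$ gives
\[
b(\rho+t\rho)=\frac{2\cdot2160-\frac12\cdot13440}{240}=-10,\qquad \frac{6-12}{6}=-1,\qquad \chi_{-4}(9)=1
\]
for $p=5,13,17$. The product \eqref{product} gives $1-a_1(1)$ for $p=5$ and $-a_1(1)$ for $p=13,17$. These agree with the values $a_1(1)=11,1,-1$ listed in \cite{KL}.
\end{Rmk}

\end{document}
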